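\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\ph{\varphi}
\def\ep{\varepsilon}
\def\De{\Delta}
\def\Om{\Omega}
\def\om{\omega}
\def\p{\partial}
\let\mc=\mathcal
\let\on=\operatorname
\newcommand{\ud}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\step}[1]{\smallskip\noindent{\bfseries Step #1.}}

\title{Optimal Regularity of Equivariant Maps between Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruveris showed that a $C^k$-map $F:H^q\to H^q$ commuting with diffeomorphisms of a $d$-dimensional domain is $C^{k-s}$ on $H^{q+s}$ for integers $0\le s\le k$. We prove this for all real $s\in[0,k]$ if $d\ge2$, and for all real $s\in[1,k]$ if $d=1$. The exponent is optimal. For maps defined only on an open set, the optimal exponent for $s>0$ is instead $k-\max(1,s)$. We also prove a converse: where $DF(u)$ is Fredholm, $u$ is as smooth as $F(u)$. It follows that geodesics of Sobolev metrics on the diffeomorphism group and on the space of curves are as smooth as their endpoints, whether or not these are conjugate.
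\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much spatial regularity is preserved by a differentiable map between Sobolev spaces that commutes with diffeomorphisms. The question goes back to Ebin and Marsden \cite{EM}, who used right-invariance to show that an ideal fluid flow keeps the Sobolev regularity of its initial data. Bruveris \cite{Br} isolated the mechanism. For $q>\frac d2+1$ and integers $0\le l\le k$, he proved that an equivariant $C^k$-map $H^q\to H^q$ restricts to a $C^{k-l}$-map $H^{q+l}\to H^{q+l}$, and likewise for maps on open subsets. A real analytic variant for sprays appears in \cite{BHM}. For fractional gains, nonlinear interpolation \cite{Ta,ABITZ} gives criteria for continuity on the intermediate spaces, but not for differentiability.

We let both exponents be real. Throughout, $M$ is $\R^d$ or a compact $d$-dimensional manifold and $N,P$ are manifolds, all without boundary. If $M=\R^d$, then $N=\R^n$ and $P=\R^m$. We call $F$ \emph{equivariant} if $F(u\circ\ph)=F(u)\circ\ph$ whenever both sides are defined and $\ph$ is joined to the identity by a compactly supported smooth isotopy. This is weaker than equivariance under the group $\mc D^q(M)$ of $H^q$-diffeomorphisms. For $r\notin\N=\{0,1,\dots\}$, a map is $C^r$ if its derivative of order $\lfloor r\rfloor$ is locally H\"older with exponent $r-\lfloor r\rfloor$. A pair $(r,s)$ is \emph{critical} if $s\notin\N$ and $r-s\in\N$. This never happens when $r$ is an integer.

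\begin{main}\label{A}
Let $d\ge2$, $q>\frac d2+1$, $r\ge1$ and $0\le s\le r$, with $(r,s)$ not critical. If $F:H^q(M,N)\to H^q(M,P)$ is an equivariant $C^r$-map, then it restricts to a $C^{r-s}$-map $H^{q+s}(M,N)\to H^{q+s}(M,P)$.
\end{main}

The hard range is $0<s<1$. There the proof rests on a rigidity property: locally on $M$ one has $F(u)=f_u\circ u$ for a function $f_u$ on the target. On $L^p$-spaces a stronger rigidity, with $f$ independent of $u$, was found in \cite{SMBO}. On $H^q$ the function can depend on $u$, for instance through the integral of a $d$-form pulled back by $u$. For maps on open subsets the answer is different.

\begin{main}\label{B}
Let $d\ge1$ and $q>\frac d2$; if $N,P$ are Euclidean spaces, $q$ may be any real number. Let $V\subseteq H^q(M,N)$ be open, $r\ge1$, and $F:V\to H^q(M,P)$ an equivariant $C^r$-map. Then $F$ restricts to a map $V\cap H^{q+s}\to H^{q+s}$ of class
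\begin{enumerate}
\item $C^{r-1}$, if $0<s\le1$;
\item $C^{r-s}$, if $1\le s\le r$ and $(r,s)$ is not critical.
\end{enumerate}
\end{main}

In Sect.~\ref{sec:opt} we show that, for $q>\frac d2+1$, none of these exponents can be raised and the critical pairs have to be excluded. Thus on an open set an arbitrarily small gain in space can cost a whole derivative of $F$; compare the composition operators on H\"older spaces in \cite{LO}. One case stays undecided. For globally defined maps with $d=1$ and $0<s<1$ we obtain only $C^{r-1}$, and we do not know whether this is optimal.

The next result reverses the implication.

\begin{main}\label{C}
Let $F$ be as in Thm.~\ref{B}, and suppose that at some $u\in V$
\begin{equation}\label{ell}
\|w\|_q\lesssim\|DF(u)w\|_q+\|w\|_{q-1}
\end{equation}
for all tangent vectors $w$. This holds if $DF(u)$ has finite-dimensional kernel and closed range. Then for $0\le s<r$, and for $s=r$ if $r\in\N$,
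\[
F(u)\in H^{q+s}\iff u\in H^{q+s}.
\]
\end{main}

In Sects.~\ref{sec:diff} and \ref{sec:curves} we apply this to the geodesic boundary value problem. Extending local results such as \cite{KLT}, Bruveris \cite{Br} showed that a geodesic of diffeomorphisms or curves is as smooth as its endpoints if these are nonconjugate. Heslin \cite{He} removed this assumption for $H^k$-metrics on the diffeomorphism group of a flat torus, with $k\ge1$ an integer and $q>\frac d2+2k+5$. We remove it for Sobolev metrics of order greater than $\frac12$ on $\mc D^q(M)$, for every $q>\frac d2+1$ at which the spray is smooth, and for constant coefficient metrics of order at least $2$ on curves. This includes the strong metrics, for which minimizing geodesics therefore exist in the smooth category.

\subsection*{Note}
The $H^q$-norm is written $\|\cdot\|_q$, and a smooth function on $\R^d$ means one of class $H^\infty$, unless it is said to be periodic. The constant in $\lesssim$ may depend on $F$ and on the point near which we work, but not on $t$.

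\section{Differentiability in Banach Spaces}

For a ball $B$ in a Banach space, $\|f\|_{C^r(B)}$ is the sum of the supremum norms of $D^jf$, $j\le r$, and, if $r\notin\N$, the H\"older seminorm of $D^{\lfloor r\rfloor}f$. For a $C^r$-map it is finite on a small ball around any point. We use freely that $C^r$-maps can be multiplied by means of bounded bilinear maps, and that a $C^r$-map with values in a closed subspace is $C^r$ into that subspace. The first lemma is the usual omega lemma.

\begin{lemma}\label{omega}
Let $K$ be compact, $V$ an open subset of a Banach space and $f:V\to Y$ a $C^r$-map, $r\ge0$. Then $\gamma\mapsto f\circ\gamma$ is a $C^r$-map $C(K,V)\to C(K,Y)$.
\end{lemma}

The second lemma produces the fractional exponents.

\begin{lemma}\label{interp}
Let $0\le a<\rho<b$ with $\rho\notin\N$, and $p\in\{1,2\}$. Let $f_t:B\to Y$, $0<t<t_0\le1$, be $C^b$-maps on a ball, measurable in $t$, with
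\[
\|f_t\|_{C^a(B)}\lesssim t^{\rho-a},\qquad\|f_t\|_{C^b(B)}\lesssim t^{\rho-b}.
\]
Then $u\mapsto(f_t(u))_t$ is a $C^\rho$-map from $B$ to $L^p((0,t_0),\ud t/t;Y)$.
\end{lemma}

\begin{proof}
The convexity inequality for H\"older norms carries over to Banach spaces by restriction to affine subspaces of bounded dimension. On smaller balls it gives $\|f_t\|_{C^c}\lesssim t^{\rho-c}$ for $a\le c\le b$. So we may assume $k<a<\rho<b<k+1$, where $k=\lfloor\rho\rfloor$. Since $t^{\rho-a}\in L^p(\ud t/t)$, the first bound and Taylor's formula show that the map is $C^k$, with derivatives $(D^jf_t)_t$. For $\delta=\|u-v\|$ we have
\[
\|D^kf_t(u)-D^kf_t(v)\|\lesssim\delta^{\rho-k}\min\big((t/\delta)^{\rho-a},(t/\delta)^{\rho-b}\big),
\]
and the $L^p(\ud t/t)$-norm of the minimum is bounded independently of $\delta$.
\end{proof}

\section{Equivariant Maps on Open Sets}\label{sec:open}

We first pass to Euclidean targets, as in \cite{Br}. Embed $N\subseteq\R^n$ and $P\subseteq\R^m$, and let $\pi_N:\Om\to N$ be the retraction of a tubular neighborhood. Composition from the left with a smooth map is smooth on $H^q$ for $q>\frac d2$. Hence $v\mapsto F(\pi_N\circ v)$ is an equivariant $C^r$-extension of $F$ to an open subset of $H^q(M,\R^n)$, and it suffices to prove Thms.~\ref{A} and \ref{B} for this extension. If $F$ is globally defined, the extension is defined on all of $H^q(M,\Om)$.

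On $\R^d$ let $X_j=\p_j$. For compact $M$, take a finite partition of unity $(\om_i)$ subordinate to charts, and let the $X_j$ be the vector fields $\tilde\om_i\p_k$, where $\tilde\om_i$ is a cut-off in the $i$-th chart equal to $1$ near $\on{supp}\om_i$. Let $\tau_t^j$ be composition with the flow of $X_j$, and $\De_t^j=\tau_t^j-\Id$. We often drop the index $j$. Each $\tau_t$ is a strongly continuous group on every $H^q$, and $\De_tu=\int_0^t\tau_\theta Xu\ud\theta$ gives
\begin{equation}\label{diff}
\|\De_tu\|_{q-1}\lesssim t\|u\|_q,\qquad0<t\le1.
\end{equation}
For $0<\sigma<1$ and a given $t_0\in(0,1]$, put $L^2_\sigma=L^2((0,t_0),t^{-1-2\sigma}\ud t;H^q)$.

\begin{lemma}\label{norms}
For $q\in\R$ and $u\in H^q$ we have, allowing infinite values,
\[
\|u\|_{q+1}\sim\|u\|_q+\sum_j\|X_ju\|_q,\qquad
\|u\|_{q+\sigma}\sim\|u\|_q+\sum_j\|(\De^j_tu)_t\|_{L^2_\sigma}.
\]
\end{lemma}

\begin{proof}
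The first equivalence is standard, and on $\R^d$ the second follows from Plancherel's theorem. Let $M$ be compact. By \eqref{diff}, $\|\De_tu\|_q$ is bounded by a multiple of the $K$-functional of the couple $(H^q,H^{q+1})$, whose $(\sigma,2)$-interpolation space is $H^{q+\sigma}$. This gives one inequality. For the other, let $X=\tilde\om_i\p_k$. For small $t$, $\De_t(\om_iu)$ is a Euclidean difference in the chart, and $\|\De_t(\om_iu)\|_q\lesssim\|\De_tu\|_q+t\|u\|_q$. Now apply the Euclidean case to $\om_iu$.
\end{proof}

\begin{lemma}\label{commute}
A continuous equivariant map commutes with the operators $\tau_t^j$, $|t|\le1$.
\end{lemma}

\begin{proof}
Only $M=\R^d$ needs an argument. Let $\chi$ be a cut-off equal to $1$ near $0$, and let $\tau_t^R$ be composition with the flow of $\chi(x/R)\p_j$. These operators are bounded on $H^q$ uniformly in $R\ge1$, and $\tau_t^Ru=\tau_t^ju$ for $u\in C_c^\infty$ and large $R$. So $\tau^R_t\to\tau^j_t$ strongly, and we pass to the limit in $F(\tau^R_tu)=\tau^R_tF(u)$.
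\end{proof}

In the rest of this section equivariance is used only through Lem.~\ref{commute}. On $\R^d$, Thms.~\ref{B} and \ref{C} thus hold for all maps commuting with translations.

\begin{proof}[Proof of Thm.~\ref{B}]
We work on a small ball around a given point and take $t_0$ so small that $u+\theta\De_tu\in V$ for $u$ in the ball, $0\le\theta\le1$ and $0\le t\le t_0$.

\step1 The case $s=1$. As in \cite{Br}, differentiating $F(\tau_tu)=\tau_tF(u)$ at $t=0$ gives
\begin{equation}\label{inf}
X_jF(u)=DF(u)X_ju,\qquad u\in V\cap H^{q+1}.
\end{equation}
The right side is a $C^{r-1}$-map from $V\cap H^{q+1}$ to $H^q$. By Lem.~\ref{norms}, $v\mapsto(v,(X_jv)_j)$ identifies $H^{q+1}$ with a closed subspace of a power of $H^q$. So $F$ is $C^{r-1}$ on $V\cap H^{q+1}$.

\step2 The case $0<s<1$. We have
\[
\De_tF(u)=\Big(\int_0^1DF(u+\theta\De_tu)\ud\theta\Big)\De_tu .
\]
By Lem.~\ref{omega} the bracket is a $C^{r-1}$-function of $u$ with values in $C([0,t_0],\mc L(H^q,H^q))$. The map $u\mapsto(\De_tu)_t$ is bounded from $H^{q+s}$ to $L^2_s$. Hence $u\mapsto(\De_tF(u))_t\in L^2_s$ is $C^{r-1}$, and Lem.~\ref{norms} applies as before.

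\step3 The case $s=1+\sigma$ with $0<\sigma<1$. Put $G=DF$ and $\rho=r-1$, so that $\rho-\sigma$ is positive and not an integer. From \eqref{inf} and $\tau_t(G(u)w)=G(\tau_tu)\tau_tw$ we get, for $X=X_i$ and $\tau=\tau^j$,
\[
\De_tXF(u)=G(\tau_tu)\De_tXu+\Psi_t(u)Xu,\qquad\Psi_t(u)=G(\tau_tu)-G(u).
\]
As in Step 2, the first term is a $C^\rho$-map from a ball in $H^{q+s}$ to $L^2_\sigma$. On a small ball in $H^{q+1}$ we have $\|\Psi_t\|_{C^\rho}\lesssim1$. If $\rho<1$, then \eqref{diff} gives $\|\Psi_t\|_{C^0}\lesssim t^\rho$. If $\rho\ge1$, then \eqref{diff} and
\[
\Psi_t(u)=\Big(\int_0^1DG(u+\theta\De_tu)\ud\theta\Big)\De_tu
\]
give $\|\Psi_t\|_{C^{\rho-1}}\lesssim t$. So Lem.~\ref{interp} applies to $t^{-\sigma}\Psi_t$, with exponents $\max(\rho-1,0)<\rho-\sigma<\rho$. The second term is therefore $C^{\rho-\sigma}$ with values in $L^2_\sigma$. By Lem.~\ref{norms}, $F$ is $C^{r-s}$ on $V\cap H^{q+s}$.

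\step4 For general $s\ge1$, apply Step 1 $\lfloor s\rfloor-1$ times, and then apply Step 1 or Step 3.
\end{proof}

The converse is proved by Nirenberg's method of difference quotients.

\begin{proof}[Proof of Thm.~\ref{C}]
If $DF(u)$ has finite-dimensional kernel and closed range, it is bounded below on a complement of the kernel, and on the kernel all norms are equivalent. This gives \eqref{ell}. The implication from right to left is Thm.~\ref{B}, after lowering $r$ slightly if $s>1$ and $(r,s)$ is critical.

Let $F(u)\in H^{q+s}$. We may assume that $N,P$ are Euclidean, since the equivariant map $v\mapsto(F(\pi_N\circ v),v-\pi_N\circ v)$ again satisfies \eqref{ell} at $u$.

\step1 Let $0<s\le1$. As $t\to0$ we have $\De_tF(u)=DF(u)\De_tu+o(\|\De_tu\|_q)$. By \eqref{ell} and \eqref{diff}, for small $t$,
\[
\|\De_tu\|_q\lesssim\|\De_tF(u)\|_q+t .
\]
If $s<1$, Lem.~\ref{norms} gives $u\in H^{q+s}$. If $s=1$, the quotients $\De_tu/t$ are bounded in $H^q$, so their limit $Xu$ lies in $H^q$ and $u\in H^{q+1}$.

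\step2 Let $1<s<r<2$. By Step 1, $u\in H^{q+1}$, and \eqref{inf} gives
\[
\De_tXF(u)=DF(u)\De_tXu+\big(DF(\tau_tu)-DF(u)\big)\tau_tXu .
\]
Hence $\|\De_tXu\|_q\lesssim\|\De_tXF(u)\|_q+t^{r-1}+t$. Since $s-1<r-1$, Lem.~\ref{norms} shows that $Xu\in H^{q+s-1}$.

\step3 Let $s>1$ and $r\ge2$. Again $u\in H^{q+1}$. Differentiating \eqref{inf} gives
\[
X(DF(u)w)=DF(u)Xw+D^2F(u)(w,Xu),\qquad w\in H^{q+1}.
\]
Applying \eqref{ell} to $Xw$, we obtain $\|w\|_{q+1}\lesssim\|DF(u)w\|_{q+1}+\|w\|_q$. By Thm.~\ref{B} we may therefore replace $(q,r,s)$ by $(q+1,r-1,s-1)$. After finitely many repetitions we reach Step 1 or Step 2.
\end{proof}

\section{Globally Defined Equivariant Maps}\label{sec:global}

In this section $d\ge2$, $q>\frac d2+1$, $r\ge1$, and $F:H^q(M,\Om)\to H^q(M,\R^m)$ is an equivariant $C^r$-map. Here $\Om\subseteq\R^n$ is open, and $\Om=\R^n$ if $M=\R^d$.

We will use that $DF$ is continuous even at very degenerate maps. This forces invariance under certain deformations of the kind called thin in gauge theory; for additive functionals of paths compare \cite[App.~B]{Fr}.

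\begin{lemma}\label{thin}
Let $U_\theta:M\to\Om$ be a smooth family of smooth maps and $x_0\in M$. Suppose that for each $\theta$, with $U=U_\theta$, the variation $w=\p_\theta U_\theta$ has compact support not containing $x_0$. Suppose also that there is a hypersurface $\Sigma$ such that near each point of $\on{supp}w\setminus\Sigma$ some smooth vector field $X$ satisfies
\[
\text{\rm(a)}\quad w=XU\qquad\text{or}\qquad\text{\rm(b)}\quad XU=0\ \text{ and }\ X\ne0.
\]
Then $F(U_\theta)(x_0)$ does not depend on $\theta$.
\end{lemma}

\begin{proof}
Put $\mu_U(v)=(DF(U)v)(x_0)$. If $\psi$ comes from an isotopy compactly supported away from $x_0$, then
\begin{equation}\label{mu}
\mu_{U\circ\psi}(v\circ\psi)=\mu_U(v).
\end{equation}
It suffices to show $\mu_U(\phi w)=0$ for each test function $\phi$ supported in a small coordinate box around a point of $\on{supp}w$.

In case (a), differentiate $F(U\circ\psi_t)(x_0)=F(U)(x_0)$ along the flow $\psi_t$ of $\phi X$.

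In case (b), choose coordinates with $X=\p_1$. For a test function $\gamma$ in the box, the flow $\psi_t$ of $\gamma\p_1$ fixes $U$. By \eqref{mu}, $\mu_U(v\circ\psi_t)$ is constant in $t$. Take $v=y_1e$ near $\on{supp}\gamma$, with $e\in\R^n$, and differentiate. This gives $\mu_U(\gamma e)=0$. So $\mu_U$ vanishes on \emph{all} test functions supported in the box.

Near a point of $\Sigma$, choose coordinates $y=(y_1,y')\in(-3,3)^d$, not covering $x_0$, with $\Sigma=\{y_1=0\}$. Let $v=\phi w$ be supported in $Q=(-1,1)^d$, and let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$. By the first two cases, $\mu_U(v)=\mu_U(\chi(y_1/\ep)v)$ for $0<\ep<1$. Put
\[
\eta_\ep(y)=\big(y_1-(1-\ep)\gamma(y_1)\zeta(y'),\,y'\big),
\]
where $\gamma,\zeta$ have compact support in the box, $\gamma'\le1$, $0\le\zeta\le1$, and $\gamma(y_1)\zeta(y')=y_1$ on $Q$. For $\ep>0$ this is a diffeomorphism, and $\eta_\ep(y)=(\ep y_1,y')$ on $Q$. By \eqref{mu} and the continuity of $DF$,
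\[
\mu_U(v)=\mu_{U\circ\eta_\ep}\big(\chi(y_1)v(\ep y_1,y')\big)\xrightarrow[\ep\to0]{}\mu_{U\circ\eta_0}\big(\chi(y_1)v(0,y')\big).
\]
The limit is zero by case (b), because $\p_1(U\circ\eta_0)=0$ on $Q$.
\end{proof}

Next we need a map that collapses the unit ball. Let $\lambda$ be smooth and nondecreasing, with $\lambda=0$ on $[0,1]$, $\lambda(t)=e^{-1/(t-1)}$ for $t$ slightly above $1$, and $\lambda=1$ on $[2,\infty)$. Put $c(x)=\lambda(|x|)x$.

\begin{lemma}\label{collapse}
The map $u\mapsto u\circ c$ is bounded on $H^q(\{|x|<3\})$.
\end{lemma}

\begin{proof}
As $\lfloor q\rfloor>\frac d2$, by interpolation it is enough to treat smooth $u$ and integer orders $k>\frac d2$. We have $\|u\circ c\|_\infty\lesssim\|u\|_k$. The derivatives of $u\circ c$ vanish on the unit ball. Elsewhere those of order at most $k$ are sums of terms $(D^ju\circ c)(D^{a_1}c,\dots,D^{a_j}c)$ with $1\le j\le k$. There $|D^ac|\le C_{a,\ep}|c|^{1-\ep}$ for every $\ep>0$, and $\det Dc\gtrsim|c|^d$. After the substitution $y=c(x)$, the squared $L^2$-norm of such a term is bounded by a multiple of
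\[
\int_{|y|<3}|D^ju(y)|^2|y|^{-\beta}\ud y,\qquad\beta=d-2j(1-\ep).
\]
For small $\ep$ we have $\beta<d$ and $\beta<2(k-j)$. So the integral is $\lesssim\|u\|_k^2$, trivially if $\beta\le0$ and by Hardy's inequality \cite[Ch.~2]{BCD} if $\beta>0$.
\end{proof}

Let $O\subseteq M$ be a chart, identified with $\R^d$, and let $\Om_0\subseteq\Om$ be open and convex. If $M=\R^d$, take $O=M$ and $\Om_0=\R^n$. Let $\mc W$ be the open set of all $u\in H^q(M,\Om)$ with $\overline{u(O)}\subset\Om_0$.

\begin{proposition}\label{rigid}
There are $C^1$-functions $f_u:\Om_0\to\R^m$, $u\in\mc W$, with the following properties.
\begin{enumerate}
\item $F(u)=f_u\circ u$ on $O$.
\item The map $\Phi(u,v)=\om\cdot(f_u\circ v)$ is $C^r$ from $\mc W\times\mc W$ to $H^q$, for every $\om\in C_c^\infty(O)$, and for $\om=1$ if $M=\R^d$.
\item The map $(u,y)\mapsto Df_u(y)$ is $C^r$.
\end{enumerate}
\end{proposition}

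\begin{proof}
Let $\beta$ be a radial cut-off, supported in the open unit ball, with $0\le\beta\le1$ and $\beta=1$ near $0$. For $z\in O$ let $c_z(x)=z+c(x-z)$, extended by the identity to $M$. For $y\in\Om_0$ put
\[
u^{z,y}=u\circ c_z+\beta(\cdot-z)\,(y-u(z)),\qquad f_u(y)=F(u^{0,y})(0).
\]
Geometrically, $u^{z,y}$ is $u$ with a segment from $u(z)$ to $y$ attached. By Lem.~\ref{collapse}, $f_u(y)$ is a $C^r$-function of $(u,y)$. In Steps 1--3 we take $u$ and $v$ smooth; the resulting identities extend by density.

\step1 We claim that $F(u^{z,y})(z)=f_u(y)$ for every $z\in O$.
Let $\psi_t$ be the flow of a compactly supported vector field $Z$ on $O$ that equals the constant $z$ on the ball of radius $|z|+3$. Then $u^{z,y}\circ\psi_1=(u\circ\psi_1)^{0,y}$. So it suffices to show that $F(U_t)(0)$ is constant, where $U_t=(u\circ\psi_t)^{0,y}$.

We apply Lem.~\ref{thin} with $\Sigma$ the unit sphere. Near $0$ we have $U_t=y$. In the punctured unit ball $U_t$ is radial, so (b) holds with a rotation field; this is where $d\ge2$ is used. Outside the closed unit ball $c$ is a local diffeomorphism and $U_t=u\circ\psi_t\circ c$, so (a) holds with $X=c^*Z$.

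\step2 The map $c_z$ is the $C^\infty$-limit of the diffeomorphisms $(1-\ep)c_z+\ep\Id$. Hence
\begin{equation}\label{cz}
F(u\circ c_z)=F(u)\circ c_z .
\end{equation}
Since $u^{z,u(z)}=u\circ c_z$, evaluation at $z$ proves (1).

\step3 We now insert two mirror copies of $v$ into $u$. Let $\chi$ be a cut-off supported in $\{|x|<\frac14\}$, with $0\le\chi\le1$ and $\chi=1$ on $\{|x|\le\frac18\}$. Put
\[
g=\chi\cdot(v-u(0)),\qquad\pi_\theta(x)=(\theta-x_1^2,x'),\qquad U_\theta=u\circ c+g\circ\pi_\theta,\qquad|\theta|\le\tfrac14 .
\]
The function $g\circ\pi_\theta$ is supported in the open unit ball, where $u\circ c=u(0)$. By convexity $U_\theta\in\mc W$. We claim that $f_{U_\theta}=f_u$.

By Step 1 we may compute both sides at a point $z$ with $|z|>4$. We have $U_{-1/4}=u\circ c$ and $(u\circ c)^{z,y}=u^{z,y}\circ c$, so \eqref{cz} proves the claim for $\theta=-\frac14$. In the unit ball, $\p_\theta U_\theta=-(2x_1)^{-1}\p_1U_\theta$ off the hyperplane $x_1=0$. So Lem.~\ref{thin} applies to the family $U_\theta^{z,y}$ and proves the claim for all $\theta$.

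Let $U=U_{1/4}$ and let $\kappa$ be the inverse of the restriction of $\pi_{1/4}$ to $\{x_1>0\}$. On $\{|x|<\frac18\}$ we have $U\circ\kappa=v$. By (1) and the claim,
\begin{equation}\label{copy}
f_u\circ v=F(U)\circ\kappa\qquad\text{on }\{|x|<\tfrac18\}.
\end{equation}

\step4 The map $(u,v)\mapsto U$ is linear and bounded in $H^q$, by Lem.~\ref{collapse} and because $\pi_{1/4}$ is a two-sheeted covering over a neighborhood of $\on{supp}\chi$. So \eqref{copy} proves (2) for $\om$ supported in $\{|x|<\frac18\}$. By Step 1 the construction may be centered at any point of $O$. A partition of unity then gives (2) for all $\om\in C_c^\infty(O)$.

If $M=\R^d$, we make the same modification around all points of $5\mathbb Z^d$ at once. The map $(u,v)\mapsto U$ is still bounded, since the squared $H^q$-norm is equivalent to the sum of the squared norms on a uniform cover by balls. For $u,v\in C_c^\infty$ only finitely many modifications are nontrivial, and none of them changes $f$. Thus \eqref{copy} holds around every lattice point. This gives (2) for periodic $\om$ supported in the $\frac18$-neighborhood of a translate of the lattice. Finitely many such $\om$ add up to $1$.

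For (3), fix $u_0\in\mc W$ and $e\in\R^n$, let $y$ vary near a point of $\Om_0$, and let $\delta>0$ be small. Then $v_y=u_0+\chi\cdot(y+\delta x_1e-u_0)$ lies in $\mc W$. If $\om=1$ near $0$, then
\[
\delta\,Df_u(y)e=\p_1\Phi(u,v_y)(0).
\]
Evaluation of a first derivative is bounded on $H^q$, because $q>\frac d2+1$. So (3) follows from (2).
\end{proof}

Note that (3) gives one more derivative than differentiating (2) would. We exploit this with paraproducts. Let $\mc M\subseteq\mc L(H^q,H^q)$ be the closed subspace of multiplication operators, and $C_b$ the space of bounded continuous functions.

\begin{lemma}\label{para}
There are bounded bilinear maps $\Pi:C_b\times H^q\to H^q$ and $R:\mc M\times H^{q-1}\to H^q$ such that $bh=\Pi(b,h)+R(b,h)$ for $b\in\mc M\cap C_b$ and $h\in H^q$.
\end{lemma}

\begin{proof}
On $\R^d$, Bony's paraproduct $T$ satisfies $\|T_hb\|_q\lesssim\|h\|_\infty\|b\|_q$ and $\|bh-T_hb\|_q\lesssim\|b\|_\infty\|h\|_q$; see \cite[Ch.~2]{BCD}. Take a finite partition of unity $(\om_k)$ subordinate to charts, or a lattice of translates on $\R^d$, and cut-offs $\tilde\om_k$ equal to $1$ on $\on{supp}\om_k$. Split each term of $bh=\sum_k\om_k(\tilde\om_kb)(\tilde\om_kh)$ in this way. Then use $\|\tilde\om_kb\|_q\lesssim\|b\|_{\mc M}$ and $\|\tilde\om_kh\|_\infty\lesssim\|\tilde\om_kh\|_{q-1}$, and sum the squares.
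\end{proof}

\begin{proof}[Proof of Thm.~\ref{A}]
By Thm.~\ref{B} we may assume $0<s<1$. Fix $u_0\in H^{q+s}(M,\Om)$. If $M$ is compact, cover it by finitely many charts $O_i$ to which Prop.~\ref{rigid} applies with $u_0\in\mc W_i$, and take a partition of unity $\om_i\in C_c^\infty(O_i)$. If $M=\R^d$, use one chart and $\om=1$. For $u$ in a small $H^q$-ball $B$ around $u_0$ and $t\le t_0$ small, Prop.~\ref{rigid}(1) gives
\[
\De_tF(u)=b_t(u)\De_tu,\qquad b_t(u)=\sum_i\om_i\int_0^1Df^i_u\circ(u+\theta\De_tu)\ud\theta .
\]

We have $b_t(u)=\sum_i\int_0^1D_v\Phi_i(u,u+\theta\De_tu)\ud\theta$. So by Prop.~\ref{rigid}(2), the maps $b_t:B\to\mc M$ have uniformly bounded $C^{r-1}$-norms. By Prop.~\ref{rigid}(3) and Lem.~\ref{omega}, the map $u\mapsto(b_t(u))_t$ is $C^r$ with values in $C([0,t_0],C_b)$; on $\R^d$ use the one-point compactification here. Write
\[
\De_tF(u)=\Pi(b_t(u),\De_tu)+R_t(u),\qquad R_t(u)=R(b_t(u),\De_tu).
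\]

The first term is a $C^r$-map from $B\cap H^{q+s}$ to $L^2_s$. For the second, \eqref{diff} gives $\|R_t\|_{C^{r-1}(B)}\lesssim t$. Moreover $\|R_t\|_{C^r(B)}\lesssim1$, after shrinking $B$, because the other two terms of the identity obey this bound. Since $r-s\notin\N$, Lem.~\ref{interp} applies to $t^{-s}R_t$ with exponents $r-1<r-s<r$. Hence $u\mapsto(\De_tF(u))_t\in L^2_s$ is $C^{r-s}$, and Lem.~\ref{norms} finishes the proof.
\end{proof}

For $d=1$, Prop.~\ref{rigid}(1) is false, as $F(u)(x)=u_1(x)\int_{-\infty}^xu_1u_2'$ on $H^q(\R,\R^2)$ shows.

\section{Optimality}\label{sec:opt}

Let $d\ge1$, $q>\frac d2+1$ and $r\ge1$. The first example is a lacunary superposition operator. It shows that Thm.~\ref{A} and Thm.~\ref{B}(2) are optimal.

\begin{proposition}
There is a $\mc D^q(M)$-equivariant $C^r$-map $F:H^q(M,\R)\to H^q(M,\R)$ with the following property. If $F$ restricts to a $C^\rho$-map $H^{q+s}\to H^{q+s}$, with $s,\rho\ge0$, then $\rho\le r-s$, and $\rho<r-s$ if $(r,s)$ is critical.
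\end{proposition}

\begin{proof}
Let $F(u)=f\circ u$, where
\[
f(y)=\sum_{k\ge1}a_k2^{-k(q+r)}\sin(2^ky),
\]
with $a_k=k^{-2}$ if $r\in\N$ and $a_k=1$ otherwise.

For $u$ in a bounded subset of $H^q$ and $L\ge1$ we claim that
\[
\|e^{iLu}w\|_p\lesssim L^p\|w\|_p,\qquad0\le p\le q.
\]
This is clear for $p=0,1$, and follows for $0<p<1$ by interpolation. It passes from $p$ to $p+1\le q$, because $\nabla(e^{iLu}w)=e^{iLu}(\nabla w+iLw\nabla u)$ and $H^{q-1}\cdot H^p\subseteq H^p$. The claim also gives $\|\sin(Lu)\|_q\lesssim L+L\|\cos(Lu)\nabla u\|_{q-1}\lesssim L^q$. So $u\mapsto\sin(Lu)$ has $C^j$-norm $O(L^{q+j})$ on bounded sets. If $r\in\N$, the series for $F$ thus converges in $C^r$. If $r\notin\N$, apply Lem.~\ref{interp} with $p=1$, taking $f_t$ to be the $k$-th summand for $2^{-k-1}\le t<2^{-k}$.

Suppose that $F$ is $C^\rho$ on $H^{q+s}$. Choose $u,w\in C_c^\infty$ with $u=x_1$ and $w=1$ on a large cube in a chart. There $F(u+tw)=f(x_1+t)$. So $t\mapsto f(\cdot+t)$ is a $C^\rho$-curve in $H^{q+s}(\R/2\pi\mathbb Z)$. Its differences of order $\lfloor\rho\rfloor+1$ with step $t$ are $O(t^\rho)$. Taking $t=\pi2^{-k}$ and the Fourier coefficient at $2^k$, we find $a_k2^{k(s-r)}\lesssim2^{-k\rho}$. Hence $\rho\le r-s$. If $(r,s)$ is critical and $\rho=r-s$, then $f^{(\rho)}\in H^{q+s}$. This is false, because $a_k=1$ in that case.
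\end{proof}

The second example shows that Thm.~\ref{B}(1) is optimal, and hence that Thm.~\ref{A} fails on open sets.

\begin{proposition}
Let $M$ be compact. On the open set $T\mc D^q(M)\subseteq H^q(M,TM)$ there is a $\mc D^q(M)$-equivariant $C^r$-map $F$ that is not $C^\rho$ on $H^{q+s}$ for any $s>0$ and $\rho>r-1$.
\end{proposition}

\begin{proof}
By \cite{BBCEK}, $\mc D^q(M)$ carries a smooth, strong, right-invariant Riemannian metric $G$. Put
\[
F(X)=h(|X|_G)X,\qquad h(t)=\frac{t^{r-1}}{\log(e+1/t)},\quad h(0)=0.
\]
This map is equivariant, and smooth off the zero section. In a local trivialization $X=(\ph,Y)$, the norm $|X|_G$ is comparable to $\|Y\|_q$, and its $j$-th derivative is $O(\|Y\|_q^{1-j})$ as $Y\to0$. So the $j$-th derivative of $h(|X|_G)Y$ is $O(\|Y\|_q^{1-j}h(\|Y\|_q))$ for every $j$. These bounds imply that $F$ is $C^r$ across the zero section.

Suppose that $F$ is $C^\rho$ on $H^{q+s}$ with $\rho>r-1$. Lowering $\rho$, we may assume $\rho\notin\N$ and $\lfloor\rho\rfloor\le r-1$. Take smooth vector fields $Z,Z_k$ with $|Z|_G=1$, with $\|Z_k\|_{q+s}=\delta$ small and fixed, and with $Z_k\to0$ in $H^q$. Then $Z_k\to0$ weakly in $H^{q+s}$. The functions
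\[
t\mapsto\delta^{-2}\langle F(tZ+Z_k),Z_k\rangle_{q+s}=h(|tZ+Z_k|_G)\big(1+t\delta^{-2}\langle Z,Z_k\rangle_{q+s}\big)
\]
are bounded in $C^\rho$ on a fixed interval around $0$, and they converge pointwise to $h(|t|)$. So $h(|t|)$ is $C^\rho$. It is $o(|t|^{r-1})$, so its Taylor polynomial at $0$ vanishes. Hence $h(t)=O(t^\rho)$, which is false.
\end{proof}

\section{Geodesic Boundary Value Problem on the Diffeomorphism Group}\label{sec:diff}

Let $q>\frac d2+1$, and let $g$ be a Riemannian metric on $M$ with density $\mu$, Euclidean if $M=\R^d$. Let $A$ be a classical pseudodifferential operator of order $\alpha>1$ on vector fields. We assume that $A$ is symmetric and uniformly positive on $L^2$, with positive definite principal symbol, and that it is a Fourier multiplier if $M=\R^d$. Consider the right-invariant metric on $\mc D^q(M)$ defined by $\int_Mg(Au,v)\,\mu$.

As in \cite{Br}, we assume that its geodesic spray is smooth on $T\mc D^q(M)$. By \cite{BEK,BBCEK} this is the case, for example, for $A=(1+\nabla^*\nabla)^{\alpha/2}$ if $q\ge\alpha$, and also if $q=\alpha/2$, when the metric is strong.

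Let $\mc U$ be the open set of initial velocities whose geodesics exist on $[0,1]$. The map $F=(\pi,\Exp):\mc U\to\mc D^q\times\mc D^q$, with $\pi$ the bundle projection, is smooth and equivariant. On $\R^d$ we write $\ph=\Id+f$ and regard $F$ as a map between spaces of $H^q$-functions. It then commutes with translations, since $A$ does. In both cases Thms.~\ref{B} and \ref{C} apply to $F$, for every $r$.

Embed $M$ in $\R^n$. For $X\in\mc U\cap T_{\Id}\mc D^q$, let $L(X)$ be the derivative of $\Exp_{\Id}$ at $X$, viewed as an operator from $H^q$-vector fields to $H^q(M,\R^n)$. It depends norm-continuously on $X$. To estimate it we follow \cite{EMP,MP} in splitting it into a main term and a remainder of lower order, and in approximating $X$ by smooth fields. The point is to keep the leading constant uniform in the $C^1$-topology.

\begin{proposition}\label{fred}
For every such $X$ we have $\|Y\|_q\lesssim\|L(X)Y\|_q+\|Y\|_{q-1}$.
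\end{proposition}

\begin{proof}
We use the norms $\|(1+\nabla^*\nabla)^{q/2}\cdot\|_{L^2}$, and on $\R^d$ the calculus with symbol estimates uniform in $x$ \cite{Ku}.

\step1 Let $X$ and $Y$ be smooth. By Thm.~\ref{B}, the geodesic $\ph_t=\Exp(tX)$ and its variations are smooth. Put $u_t=\dot\ph_t\circ\ph_t^{-1}$, and let $\mathbf Au=g(Au,\cdot)\otimes\mu$, a one-form density. The geodesic equation is the conservation law
\[
\ph_t^*(\mathbf Au_t)=\mathbf AX .
\]
Vary $X$ in the direction $Y$, and write the variation of $\ph_t$ as $T\ph_t\,z_t$. The variation of $u_t$ is then $(\ph_t)_*\dot z_t$. With $\mathbf A_t=\ph_t^*\mathbf A(\ph_t)_*$ and $\mc L$ the Lie derivative, we obtain
\[
\dot z_t=\mathbf A_t^{-1}\mathbf AY-\mathbf A_t^{-1}\mc L_{z_t}(\mathbf AX),\qquad z_0=0 .
\]
Let $\kappa=\min(\alpha-1,\frac12)>0$. The operator $z\mapsto\mathbf A_t^{-1}\mc L_z(\mathbf AX)$ has order at most $-\kappa$, and Gronwall's inequality gives $\|z_t\|_{q-\kappa}\le C_X\|Y\|_{q-\kappa}$. Therefore
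\[
\|L(X)Y-SY\|_q\le C_X\|Y\|_{q-\kappa},\qquad S=T\ph_1\Big(\int_0^1\mathbf A_t^{-1}\ud t\Big)\mathbf A .
\]

\step2 Let $\Lambda$ bound $|T\ph_t|$ and $|(T\ph_t)^{-1}|$ on $[0,1]\times M$. The principal symbol $a_t$ of $\mathbf A_t$ is the pullback under $\ph_t$ of the principal symbol $a$ of $\mathbf A$. So it is a Hermitian form with $0<a_t(x,\xi)\le C(\Lambda)|\xi|^\alpha$, and thus $\int_0^1a_t^{-1}\ud t\ge C(\Lambda)^{-1}|\xi|^{-\alpha}$. Hence $S$ has order zero, and its principal symbol $\sigma$ satisfies $|\sigma(x,\xi)v|\ge2\gamma|v|$, with $\gamma>0$ depending only on $\Lambda$.

Conjugation with $(1+\nabla^*\nabla)^{q/2}$ does not change $\sigma$. G\aa rding's inequality then gives $\|SY\|_q\ge\gamma\|Y\|_q-C_X\|Y\|_{q-1/2}$. Together with Step 1,
\begin{equation}\label{gard}
\gamma\|Y\|_q\le\|L(X)Y\|_q+C_X\|Y\|_{q-\kappa},
\end{equation}
and by density this holds for all $Y\in H^q$.

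\step3 Let $X\in H^q$ be arbitrary. Since $H^q\subseteq C^1$, one value of $\Lambda$, and so of $\gamma$, serves for all smooth $X'$ near $X$. Choose $X'$ with $\|L(X)-L(X')\|\le\gamma/2$. Then \eqref{gard} for $X'$ and the inequality $\|Y\|_{q-\kappa}\le\ep\|Y\|_q+C_\ep\|Y\|_{q-1}$ give the claim.
\end{proof}

\begin{theorem}\label{bvp}
Let $\ph(t)$, $0\le t\le1$, be a geodesic in $\mc D^q(M)$ and $0\le s\le\infty$. If $\ph(0),\ph(1)\in\mc D^{q+s}(M)$, then $\ph$ is a smooth curve in $\mc D^{q+s}(M)$.
\end{theorem}

\begin{proof}
After a right translation, $\ph(0)=\Id$. Let $X=\dot\ph(0)$. The derivative $DF(X)$ is block triangular, with diagonal entries the identity and $L(X)$. So Prop.~\ref{fred} gives \eqref{ell}. Since $F(X)=(\Id,\ph(1))$, Thm.~\ref{C} shows that $X\in H^{q+s}$. Now apply Thm.~\ref{B} to $\ph(t)=\Exp(tX)$.
\end{proof}

For the strong metric $A=(1+\nabla^*\nabla)^q$, Bruveris and Vialard \cite{BV} proved that any two points in a component of $\mc D^q(M)$ are joined by a minimizing geodesic. Write $\on{Diff}(M)=\bigcap_q\mc D^q(M)$. Thm.~\ref{bvp} with $s=\infty$ gives the following.

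\begin{corollary}
For this metric, any two points in a component of $\on{Diff}(M)$ are joined by a minimizing geodesic in $\on{Diff}(M)$.
\end{corollary}

\section{Geodesic Boundary Value Problem on $\on{Imm}(S^1,\R^m)$}\label{sec:curves}

Let $m\ge2$, let $n\ge2$ be an integer, and let $\mc I^q$ be the open set of immersions in $H^q(S^1,\R^m)$. With $D_s=|c'|^{-1}\p_\theta$, consider
\[
G_c(h,h)=\int_{S^1}\sum_{j=0}^na_j|D_s^jh|^2\,|c'|\ud\theta,\qquad a_j\ge0,\quad a_0,a_n>0 .
\]
This is a smooth, strong, reparametrization invariant metric on $\mc I^n$. Any two curves in a component of $\mc I^n$ are joined by a minimizing geodesic \cite[Thm.~5.2]{Br15}.

\begin{theorem}
Let $c(t)$, $0\le t\le1$, be a geodesic in $\mc I^n$ and $0\le s\le\infty$. If $c(0),c(1)\in\mc I^{n+s}$, then $c$ is a smooth curve in $\mc I^{n+s}$.
\end{theorem}

\begin{proof}
Let $L$ be the derivative of $\Exp_{c(0)}$ at $\dot c(0)$. As in Thm.~\ref{bvp}, it suffices to show that $L$ has finite-dimensional kernel and closed range.

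Put $\mc H^j=H^1([0,1],H^j)$, and let $Q_c$ be the Hessian of the energy $\frac12\int_0^1G_c(\dot c,\dot c)\ud t$. It is a bounded symmetric form on $\mc H^n$, and it depends norm-continuously on $c\in C^1([0,1],\mc I^n)$.

\step1 We show that for every such path $c$ there is $\gamma>0$ with
\begin{equation}\label{hess}
Q_c(w,w)\ge\gamma\|w\|_{\mc H^n}^2-C_c\|w\|^2_{\mc H^{n-1}}\qquad\text{whenever }w(0)=0 .
\end{equation}
First let $c$ be smooth. Up to terms involving at most $n-1$ spatial derivatives of $c$ and $\dot c$,
\[
D_s^n\dot c=|c'|^{-n}\big(\dot c^{(n)}-|c'|^{-2}\langle c',c^{(n)}\rangle\dot c'\big).
\]
Since $n\ge2$, it follows that
\[
Q_c(w,w)\ge a_n\iint|c'|^{1-2n}\big|\dot w^{(n)}-|c'|^{-2}\langle c',w^{(n)}\rangle\dot c'\big|^2\ud\theta\ud t-C_c\|w\|_{\mc H^n}\|w\|_{\mc H^{n-1}} .
\]
By Gronwall's inequality and $w(0)=0$, the double integral controls the squared $H^1([0,1],L^2)$-norm of $w^{(n)}$. This proves \eqref{hess}, with $\gamma$ depending only on the suprema of $|c'|$, $|c'|^{-1}$ and $|\dot c'|$. A general path is a limit of smooth ones in $C^1([0,1],H^n)$, and along the approximation $\gamma$ can be kept fixed. So \eqref{hess} holds for it with $\gamma/2$.

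\step2 For $Y\in H^n$, let $J$ be the Jacobi field along the geodesic with $J(0)=0$ and $\dot J(0)=Y$, so that $J(1)=LY$. We have $Q_c(J,w)=0$ for all $w$ vanishing at both ends. Taking $w=J-tJ(1)$ gives $Q_c(J,J)\lesssim\|J\|_{\mc H^n}\|LY\|_n$.

The field $J$ solves a linear second order equation in $H^n$ with bounded coefficients. Hence $\|Y\|_n\lesssim\|J\|_{\mc H^n}$, and $Y\mapsto J$ is bounded into $C^2([0,1],H^n)$ and so compact into $\mc H^{n-1}$. By \eqref{hess},
\[
\|Y\|_n\lesssim\|LY\|_n+\|J\|_{\mc H^{n-1}} .
\]
Thus $L$ is bounded below up to a compact operator, and so it has finite-dimensional kernel and closed range.
\end{proof}

In \cite{Br}, smooth minimizing geodesics were obtained for pairs of curves near the diagonal. The theorem removes this restriction.

\begin{corollary}
Any two curves in a component of $\on{Imm}(S^1,\R^m)$ are joined by a minimizing geodesic consisting of smooth immersions.
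\end{corollary}

\begin{thebibliography}{99}

\bibitem{ABITZ} T. Alazard, N. Burq, M. Ifrim, D. Tataru, C. Zuily, \emph{Nonlinear interpolation and the flow map for quasilinear equations}, arXiv:2410.06909.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BBCEK} M. Bauer, M. Bruveris, E. Cismas, J. Escher, B. Kolev, \emph{Well-posedness of the EPDiff equation with a pseudo-differential inertia operator}, J. Differential Equations 269 (2020); arXiv:1911.03238.

\bibitem{BEK} M. Bauer, J. Escher, B. Kolev, \emph{Local and global well-posedness of the fractional order EPDiff equation on $\R^d$}, J. Differential Equations 258 (2015); arXiv:1411.4081.

\bibitem{BHM} M. Bauer, P. Harms, P. W. Michor, \emph{Fractional Sobolev metrics on spaces of immersions}, Calc. Var. Partial Differential Equations 59 (2020); arXiv:1909.08657.

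\bibitem{Br15} M. Bruveris, \emph{Completeness properties of Sobolev metrics on the space of curves}, J. Geom. Mech. 7 (2015), 125--150.

\bibitem{Br} M. Bruveris, \emph{Regularity of maps between Sobolev spaces}, Ann. Global Anal. Geom. 52 (2017); arXiv:1602.06558.

\bibitem{BV} M. Bruveris, F.-X. Vialard, \emph{On completeness of groups of diffeomorphisms}, J. Eur. Math. Soc. 19 (2017), 1507--1544.

\bibitem{EM} D. G. Ebin, J. Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. 92 (1970), 102--163.

\bibitem{EMP} D. G. Ebin, G. Misio{\l}ek, S. C. Preston, \emph{Singularities of the exponential map on the volume-preserving diffeomorphism group}, Geom. Funct. Anal. 16 (2006), 850--868.

\bibitem{Fr} D. S. Freed, \emph{Classical Chern--Simons theory, Part 1}, Adv. Math. 113 (1995); arXiv:hep-th/9206021.

\bibitem{He} P. Heslin, \emph{Two-point boundary value problems on diffeomorphism groups}, arXiv:2110.12278.

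\bibitem{KLT} T. Kappeler, E. Loubet, P. Topalov, \emph{Riemannian exponential maps of the diffeomorphism groups of $\mathbb T^2$}, Asian J. Math. 12 (2008), 391--420.

\bibitem{Ku} H. Kumano-go, \emph{Pseudo-Differential Operators}, MIT Press, 1981.

\bibitem{LO} R. de la Llave, R. Obaya, \emph{Regularity of the composition operator in spaces of H\"older functions}, Discrete Contin. Dynam. Systems 5 (1999), 157--184.

\bibitem{MP} G. Misio{\l}ek, S. C. Preston, \emph{Fredholm properties of Riemannian exponential maps on diffeomorphism groups}, Invent. Math. 179 (2010), 191--227.

\bibitem{SMBO} G. Sergeant-Perthuis, J. Maier, J. Bruna, E. Oyallon, \emph{On non-linear operators for geometric deep learning}, arXiv:2207.03485.

\bibitem{Ta} L. Tartar, \emph{Interpolation non lin\'eaire et r\'egularit\'e}, J. Funct. Anal. 9 (1972), 469--489.

\end{thebibliography}

\end{document}
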